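\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathscr H}
\newcommand{\PP}{{\bf P}}
\renewcommand{\SS}{{\bf S}}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hmuinfty}{{\bf H}\mu_\infty}

\begin{document}

\title[The angle of vector-valued O-U semigroups]
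{The Angle of Analyticity of Vector-Valued Ornstein-Uhlenbeck Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pisier, the Ornstein-Uhlenbeck semigroup on an
infinite-dimensional Gaussian space is analytic in $L^2(\Omega;X)$ if and only
if the Banach space $X$ is $K$-convex. We investigate how the optimal angle
$\Theta(X)$ depends on the type and cotype indices $p_X$ and $q_X$. For every
$X$ we prove that $\frac\pi2-\Theta(X)$ is comparable, with universal constants,
to $1/p_X-1/q_X$. In the class of all spaces of type $p$ and cotype $q$, the
angle is bounded away from zero if and only if $1/p-1/q<1/2$. The indices
determine the angle for Banach lattices, but they do not determine it for UMD
spaces, even those of type $2$. Finally, every analytic Ornstein-Uhlenbeck
semigroup, symmetric or not, remains analytic with values in a $K$-convex space,
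with an explicit bound for the angle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the analyticity of the transition semigroup
$\PP=\{P(t)\}_{t\ge0}$ of the linear equation
\begin{equation}\label{eq:sde}
dU(t)=AU(t)\,dt+dW_H(t),\qquad t\ge0,
\end{equation}
in a separable real Banach space $E$, assuming that there is an invariant
Gaussian measure $\mu_\infty$. Goldys and van Neerven \cite{GN} characterized the
equations for which $\PP$ is analytic in $L^2(E,\mu_\infty)$, and the optimal
angle in $L^s(E,\mu_\infty)$, $1<s<\infty$, was computed in \cite{CFMP,MN}. For
the classical Ornstein-Uhlenbeck semigroup, which corresponds to $A=-I$, this
angle is \cite{Ep}
\[
\theta_s=\arccos|1-2/s|.
\]

Being positive, the operators $P(t)$ also act in $L^s(E,\mu_\infty;X)$ for every
complex Banach space $X$. Here much less is known, even in the classical case.
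Let $\Theta_s(X)$ be the optimal angle of bounded analyticity of the classical
semigroup in $X$-valued $L^s$ over an infinite-dimensional Gaussian space.
Pisier \cite{Pi} proved that $\Theta_s(X)>0$ if and only if $X$ has nontrivial
type; this is how he showed that such spaces are $K$-convex. The size of the
angle matters in applications, where it typically appears in an exponent; see
for instance \cite{EI}. To our knowledge, the available lower bounds either
involve constants of $X$, such as its type or martingale cotype constant
\cite{Pi,HL}, or require $X$ to have a special form. The main instance is
$X=[X_0,X_1]_\vartheta$ with $X_0$ a Hilbert space, where Stein's interpolation
argument \cite{St} gives $\Theta_2(X)\ge(1-\vartheta)\pi/2$.

In the other direction, van Neerven \cite{Ne} has recently shown that
\begin{equation}\label{eq:vN}
\Theta_s(X)\le\min\{\theta_s,\theta_{p_X},\theta_{q_X}\},
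\end{equation}
where $p_X$ and $q_X$ are the type and cotype indices of $X$. He also showed that
equality holds for $X=L^q(0,1)$; see \cite{He} for general symmetric contraction
semigroups with values in $\ell^q$. This leads to two questions. Is
\eqref{eq:vN} always an equality? If not, do the indices give any lower bound
for the angle?

We answer both questions. Take $s=2$ and put $\delta=1/p_X-1/q_X$. For every
nonzero Banach space $X$ we prove that
\begin{equation}\label{eq:main}
\delta\ \le\ \tfrac\pi2-\Theta_2(X)\ \le\ 17\,\delta
\qquad\hbox{and}\qquad
\Theta_2(X)\ \ge\ \tfrac45\bigl(\tfrac12-\delta\bigr).
\end{equation}
The first of these three inequalities follows from \eqref{eq:vN}, and the other
two are new. In particular, the angle is $\pi/2$ if and only if $p_X=q_X=2$.

Equality in \eqref{eq:vN} holds for all Banach lattices, but it fails in general.
Given $1<p\le2\le q<\infty$, every angle $\theta$ with
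\begin{equation}\label{eq:range}
\max\Bigl\{0,\ \frac\pi2-\pi\Bigl(\frac1p-\frac1q\Bigr)\Bigr\}
\ <\ \theta\ \le\ \min\{\theta_p,\theta_q\}
\end{equation}
is the optimal angle of some UMD space with indices $p$ and $q$. It follows that
the two lower bounds for $\Theta_2(X)$ in \eqref{eq:main} have the correct order.
It also follows that \emph{the angle in Pisier's theorem can be bounded from
below in terms of the exponents $p$ and $q$ alone precisely when
$1/p-1/q<1/2$}. The same examples show that Stein's angle $(1-\vartheta)\pi/2$
cannot be improved.

Our main idea is to replace the semigroup by the kernels
\[
K_\phi(x,y)=\exp\bigl(-e^{i\phi}|x-y|^2\bigr),\qquad x,y\in\ell^2.
\]
In Section \ref{sec:kernels} we show that $\frac\pi2-\Theta_s(X)$ is the largest
$|\phi|$ for which $K_\phi$ factors through $L^s(\Omega;X)$. This also shows that
the classical semigroup is the worst case among the selfadjoint ones.

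In Section \ref{sec:lower} we test such a factorization against tensor powers of
a $2\times2$ unitary matrix close to the identity, and deduce \eqref{eq:main}. The
norms of these tensor powers are estimated by a doubling argument, adapted from
a protocol of Cirac, D\"ur, Kraus and Lewenstein \cite{CDKL} in quantum
information theory. Section \ref{sec:lattices} deals with Banach lattices.

The spaces realizing \eqref{eq:range} are constructed in Section
\ref{sec:examples}, by interpolating between Gaussian $L^r$-spaces which have
been moved by a complex second quantization. In Section \ref{sec:nonsym} we
return to the general equation \eqref{eq:sde} and extend Pisier's theorem to all
analytic Ornstein-Uhlenbeck semigroups.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a nonzero complex Banach space, $1<s<\infty$, and $s'$ is the
conjugate exponent. Duality pairings are bilinear. We write
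$\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$ and, for $1\le r\le\infty$,
\[
\phi_r=\tfrac\pi2-\theta_r=\arcsin|1-2/r|.
\]

\subsection{The general setting}
For a separable real Hilbert space $\HH$, let $\Omega_\HH$ be a probability space
generated by an isonormal Gaussian process $W$ on $\HH$. We put
$\Omega=\Omega_{\ell^2}$. Let $J_k$ be the projection onto the $k$-th Wiener chaos,
and let $\mathscr P$ be the linear span of the chaoses. The following facts about
second quantization can be found in \cite{Ja}.

Each contraction $T$ between complexified Hilbert spaces induces a contraction
$\Gamma(T)$ of the $L^2$-spaces which respects the chaos decomposition, and
$\Gamma(TT')=\Gamma(T)\Gamma(T')$. If $T$ is real, then $\Gamma(T)$ is a Markov
operator with adjoint $\Gamma(T^*)$. Hence it extends to a contraction of the
$X$-valued $L^s$-spaces, and this extension is isometric when $T$ is. In general
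we write $\|\Gamma(T)\|_{s,X}\in[0,\infty]$ for the $L^s$-operator norm of
$\Gamma(T)\otimes I_X$ on $\mathscr P\otimes X$. By Fubini's theorem,
$\|\Gamma(I\oplus T)\|_{s,X}=\|\Gamma(T)\|_{s,X}$.

Let $A$ generate the $C_0$-semigroup $\SS$ on $E$, and let $i:H\hookrightarrow E$
be the Hilbert space of the noise in \eqref{eq:sde}. As in \cite{GN} we use the
following hypothesis:
\begin{itemize}
\item $(\Hmuinfty)$: the operators $\int_0^tS(\sigma)ii^*S^*(\sigma)\,d\sigma$
converge weakly, as $t\to\infty$, to the covariance of a centred Gaussian measure
$\mu_\infty$ on $E$.
\end{itemize}
Then $\SS$ restricts to a $C_0$-semigroup of contractions $\SS_\infty$ on the
reproducing kernel Hilbert space $H_\infty$ of $\mu_\infty$. We may take
$(E,\mu_\infty)$ for $\Omega_{H_\infty}$, and
\begin{equation}\label{eq:gamma}
P(t)=\Gamma(T(t)),\qquad T(t)=S_\infty^*(t);
\end{equation}
see \cite[Section 7]{GN}. This representation is all that we shall use.

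We denote by $\Theta_s(\PP,X)$ the supremum of all $\theta\le\pi/2$ such that
$\PP\otimes I_X$ has a bounded analytic extension to $\Sigma_\theta$ in
$L^s(E,\mu_\infty;X)$. It is $0$ if there is no such $\theta$. For the classical
semigroup, where $T(t)=e^{-t}I$ on $\ell^2$, we write
\[
\Theta_s(X)=\Theta_s(\PP,X),\qquad \omega_s(X)=\tfrac\pi2-\Theta_s(X).
\]
Equivalently, $\Theta_s(X)$ is the angle up to which the classical semigroup is
bounded in $L^s(\R^n,\gamma_n;X)$ uniformly in $n$, where $\gamma_n$ is the
standard Gaussian measure.

\subsection{Type and cotype}
We refer to \cite{HNVW} for type, cotype, $K$-convexity and the UMD property. The
index $p_X$ is the supremum of the types of $X$, and $q_X$ is the infimum of its
cotypes. We put
\[
\delta_s(X)=\frac1{\min\{p_X,s\}}-\frac1{\max\{q_X,s\}} ,
\]
so that $\delta_2(X)=1/p_X-1/q_X$. The indices of $L^s(\Omega;X)$ are
$\min\{p_X,s\}$ and $\max\{q_X,s\}$.

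We need the following theorem of K\"onig, Retherford and Tomczak-Jaegermann
\cite{KRT}; see also \cite{TJ}. If $Y$ has type $p$ and cotype $q$, then there is
a constant $D$ such that every $m$-dimensional subspace of $Y$ carries a
Hilbertian norm $|\cdot|$ with
\begin{equation}\label{eq:KRT}
\|y\|\le|y|\le D\,m^{1/p-1/q}\|y\|.
\end{equation}
The complex case follows from the real one by averaging over unimodular scalars.

\section{Analyticity and complex Gaussian kernels}\label{sec:kernels}

For $|\phi|\le\pi/2$, let $K_\phi(x,y)=\exp(-e^{i\phi}|x-y|^2)$, where $x$ and $y$
range over the real space $\ell^2$.

\begin{definition}
The kernel $K_\phi$ \emph{factors through} a Banach space $Y$ if there is a
constant $C$ with the following property. For every finite set
$F\subseteq\ell^2$ and every $\e>0$ there are maps $u:F\to Y$ and $v:F\to Y^*$
such that
\[
\|u(x)\|\le C,\quad\|v(y)\|\le1,\quad
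|\lb u(x),v(y)\rb-K_\phi(x,y)|\le\e,\qquad x,y\in F.
\]
\end{definition}

The kernel $K_0$ is positive definite. It therefore factors through every space
containing an isomorphic copy of $\ell^2$, and in particular through
$L^s(\Omega;X)$.

\begin{proposition}[$\Hmuinfty$]\label{prop:to-kernel}
Let $\PP$ be selfadjoint, and put $\omega=\frac\pi2-\Theta_s(\PP,X)$. Then
$K_\omega$ or $K_{-\omega}$ factors through $L^s(\Omega;X)$.
\end{proposition}

\begin{proof}
We may assume that $\omega>0$. Let $-G$ be the generator of $\PP\otimes I_X$.
Then $\omega$ is the angle of sectoriality of $G$. The function
$\lambda\mapsto\|\lambda(\lambda-G)^{-1}\|$ is bounded on
$\{|\arg\lambda|\ge\omega+\e\}$ for each $\e>0$. It is unbounded on
$\{|\arg\lambda|>\omega\}$, since otherwise a Neumann series would give
sectoriality of a smaller angle. Hence there are $\lambda_k\ne0$ and unit vectors
$f_k$ in the domain of $G$ such that
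\[
\arg\lambda_k\to\phi\in\{\omega,-\omega\},\qquad
|\lambda_k|^{-1}\|Gf_k-\lambda_kf_k\|\to0.
\]
Choose unit vectors $g_k\in L^{s'}(E,\mu_\infty;X^*)$ with $\lb f_k,g_k\rb\to1$.
From the identity
\[
P(t)f-e^{-\lambda t}f=-\int_0^te^{-\lambda(t-\sigma)}P(\sigma)(G-\lambda)f\,d\sigma
\]
we obtain
\begin{equation}\label{eq:eigen}
\lim_{k\to\infty}\bigl\lb P(a/|\lambda_k|)f_k,g_k\bigr\rb=\exp(-e^{i\phi}a),
\qquad a\ge0.
\end{equation}

Fix a finite set $F\subseteq\ell^2$. The operators $T(t)$ are selfadjoint, being
the restrictions of $P(t)$ to the first chaos. Since $e^{-a|x-y|^2}$ is positive
definite for all $a\ge0$, the spectral theorem shows that the operator-valued
kernel $T(|x-y|^2/|\lambda_k|)$ is positive definite on $F$. Thus there are real
isometries $V_x:H_\infty\to\ell^2$, depending on $k$, with
$V_y^*V_x=T(|x-y|^2/|\lambda_k|)$. Put $u(x)=\Gamma(V_x)f_k$ and
$v(y)=\Gamma(V_y)g_k$. These vectors have norm one, and
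\[
\lb u(x),v(y)\rb=\lb\Gamma(V_y^*V_x)f_k,g_k\rb
=\bigl\lb P(|x-y|^2/|\lambda_k|)f_k,g_k\bigr\rb .
\]
By \eqref{eq:eigen}, this tends to $K_\phi(x,y)$.
\end{proof}

\begin{proposition}\label{prop:from-kernel}
If $K_\phi$ factors through $Y=L^s(\Omega;X)$, then $|\phi|\le\omega_s(X)$.
\end{proposition}

\begin{proof}
We may assume that $\Theta_s(X)>0$. Fix $z$ with $|\arg z|<\Theta_s(X)$. By
Fubini's theorem, the classical operators $P(z)$ are bounded in
$L^s(\R^n,\gamma_n;Y)$ by a constant $M$ independent of $n$. In $L^2(\gamma_n)$
the operator $P(z)$ is Hilbert-Schmidt. Its kernel
$m_z\in L^2(\gamma_n\otimes\gamma_n)$ depends analytically on $z$ for $\Re z>0$.

Let $\pi:\R^n\to\R^n\subseteq\ell^2$ be measurable with finite range $F$. Pair
$P(z)(u\circ\pi)$ with $v\circ\pi$, where $u$ and $v$ are as in the definition,
and let $\e\to0$. This gives
\[
\Bigl|\iint m_z(\xi,\eta)K_\phi(\pi\xi,\pi\eta)\,d\gamma_n(\xi)\,d\gamma_n(\eta)\Bigr|\le CM.
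\]
By dominated convergence, the same holds for $\pi\xi=\sigma\xi$, where
$0<8\sigma^2<1$. For this $\pi$ the integral equals
\[
\bigl(1+4\sigma^2e^{i\phi}(1-e^{-z})\bigr)^{-n/2}.
\]
Indeed, for $z>0$ the vector $\xi-\eta$ is centred Gaussian with covariance
$2(1-e^{-z})I$ under $m_z\,d\gamma_n\,d\gamma_n$, and both expressions are analytic
for $\Re z>0$.

As $n$ is arbitrary, $|1+4\sigma^2e^{i\phi}(1-e^{-z})|\ge1$. Letting first
$\sigma\to0$, and then $z\to0$ along a ray, we find that $\Re(e^{i\phi}z)\ge0$
whenever $|\arg z|<\Theta_s(X)$. Therefore $|\phi|+\Theta_s(X)\le\pi/2$.
\end{proof}

The two propositions combine to give the following result.

\begin{theorem}\label{thm:criterion}
We have
\[
\omega_s(X)=\max\bigl\{|\phi|:\ K_\phi\hbox{ factors through }L^s(\Omega;X)\bigr\}.
\]
Moreover, if $(\Hmuinfty)$ holds and $\PP$ is selfadjoint, then
$\Theta_s(\PP,X)\ge\Theta_s(X)$.
\end{theorem}

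\section{Lower bounds for the angle}\label{sec:lower}

Let $Y$ be a nonzero Banach space of type $p$ and cotype $q$, and suppose that
\[
\delta:=\frac1p-\frac1q<\frac12.
\]
Define $r\in(1,2]$ by $1/r=1/2+\delta$. Let $Y_n=L^2(\{0,1\}^n;Y)$, where the cube
carries the uniform probability measure. All these spaces embed isometrically in
$L^2(\Omega;Y)$, so they satisfy \eqref{eq:KRT} with a common constant $D$.

Let $R_j$ be the isometry of $Y_n$ which flips the $j$-th coordinate. For
$J\subseteq\{1,\dots,n\}$ and $\tau\in\R$ put
\[
U_J(\tau)=\prod_{j\in J}e^{i\tau R_j}=\prod_{j\in J}(\cos\tau+i\sin\tau\,R_j).
\]
We omit the subscript when $J=\{1,\dots,n\}$, and write $N_n(\tau)$ for the norm
of $U(\tau)$ on $Y_n$. By Fubini's theorem, $U_J(\tau)$ has norm $N_{|J|}(\tau)$.
Hence $N_{n+m}(\tau)\le N_n(\tau)N_m(\tau)$, and the limit
\[
c(\tau)=\lim_{n\to\infty}\frac1n\log N_n(\tau)
\]
exists. Testing on constant functions shows that $c\ge0$, and clearly
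$c(\pi/2)=0$. Conjugation with multiplication by $(-1)^{x_1+\dots+x_n}$ turns
$U(\tau)$ into $U(-\tau)$, so $c$ is even. Finally, $U(\tau)$ is given by a
unitary matrix, and the values of a function in $Y_n$ span a subspace of $Y$ of
dimension at most $2^n$. By \eqref{eq:KRT} it follows that
\begin{equation}\label{eq:crude}
c(\tau)\le\delta\log2,\qquad\tau\in\R.
\end{equation}

The next lemma will improve this estimate for small $\tau$. Rotating each
coordinate by $\tau$ or $-\tau$ at random is cheap, and the wrong signs can be
corrected afterwards by a rotation through $2\tau$. In \cite{CDKL} this device is
used to implement a weak quantum gate with little entanglement.

\begin{lemma}\label{lem:doubling}
For $0\le\tau\le1$ we have
\[
c(\tau)\le\frac12\,c(2\tau)+\frac{\tau^r}r-\frac{\tau^2}2.
\]
\end{lemma}

\begin{proof}
Let $\chi_1,\dots,\chi_n$ be independent uniform signs, and put $a=\cos\tau$ and
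$b=\sin\tau$. With $\chi_B=\prod_{j\in B}\chi_j$ and $R_B=\prod_{j\in B}R_j$, let
\[
V_\chi:=\prod_{j=1}^ne^{i\chi_j\tau R_j}
=\sum_{k=0}^na^{n-k}(ib)^k\sum_{|B|=k}\chi_BR_B.
\]
Fix a unit vector $f\in Y_n$. The $\chi_B$ are orthonormal. We apply
\eqref{eq:KRT} to the span of the $\binom nk$ unit vectors $R_Bf$ with $|B|=k$,
and obtain
\[
\E\Bigl\|\sum_{|B|=k}\chi_BR_Bf\Bigr\|\le D\binom nk^{\delta+1/2}=D\binom nk^{1/r}.
\]
By the binomial theorem, $\binom nk^{1/r}a^{n-k}b^k\le(a^r+b^r)^{n/r}$. Therefore
\begin{equation}\label{eq:random}
\E\|V_\chi f\|\le D(n+1)(a^r+b^r)^{n/r}.
\end{equation}

Let $J(\chi)=\{j:\chi_j=-1\}$. For every $\chi$ we have
\[
U(\tau)f=U_{J(\chi)}(2\tau)V_\chi f.
\]
Given $\e>0$, choose $C_\e$ such that $N_k(2\tau)\le C_\e e^{k(c(2\tau)+\e)}$ for
all $k\ge0$. The event $\{|J(\chi)|\le n/2\}$ has probability at least $1/2$.
Integrating over this event gives
\[
\tfrac12\|U(\tau)f\|\le C_\e e^{n(c(2\tau)+\e)/2}\,\E\|V_\chi f\|.
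\]
Together with \eqref{eq:random}, this shows that
$c(\tau)\le\frac12c(2\tau)+\frac1r\log(a^r+b^r)$. To conclude, note that
$a^r=(1-b^2)^{r/2}\le1-\frac r2b^2$, so that
\[
\frac1r\log(a^r+b^r)\le\frac{b^r}r-\frac{b^2}2\le\frac{\tau^r}r-\frac{\tau^2}2.
\]
The last step holds because $t\mapsto t^r/r-t^2/2$ is nondecreasing on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:slope}
If $\delta\le1/10$, then $\liminf_{\tau\downarrow0}c(\tau)/\tau\le6\delta$.
\end{lemma}

\begin{proof}
Put $\tau_k=2^{-k-1}\pi$. Divide the inequality of Lemma \ref{lem:doubling} by
$\tau=\tau_k$ and sum over $k=1,\dots,m$. Since $c(\tau_0)=0$, we obtain
\[
\frac{c(\tau_m)}{\tau_m}\le
\sum_{k=1}^\infty\Bigl(\frac{\tau_k^{r-1}}r-\frac{\tau_k}2\Bigr)
=\frac{(\pi/4)^{r-1}}{r(1-2^{1-r})}-\frac\pi4=:\beta(\delta).
\]
For $0<\tau<1$ the function $x\mapsto x\tau^{1/x}$ is convex on $(0,\infty)$.
Since $1/r=1/2+\delta$, every term of the series is a convex function of $\delta$.
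Now $\beta(0)=0$, while for $\delta=1/10$ we have $r=5/3$ and
$\beta(1/10)=0.594\ldots<0.6$. Hence $\beta(\delta)\le6\delta$ on $[0,1/10]$.
\end{proof}

We shall use twice the elementary inequality
\begin{equation}\label{eq:elem}
e^{-\phi\cot\phi}\sin\phi\ge\phi/e,\qquad0<\phi\le\pi/2.
\end{equation}
The logarithm of the quotient of its two sides tends to $0$ as $\phi\downarrow0$,
and its derivative is $\phi/\sin^2\phi-1/\phi\ge0$.

\begin{proposition}\label{prop:kernel-bound}
If $K_\phi$ factors through $Y$, then
\[
|\phi|\le17\delta\qquad\hbox{and}\qquad
\tfrac\pi2-|\phi|\ge\tfrac45\bigl(\tfrac12-\delta\bigr).
\]
\end{proposition}

\begin{proof}
Fix $t>0$ and put $\rho=\exp(-te^{i\phi})$. On the set $F=\sqrt t\,\{0,1\}^n$ the
kernel $K_\phi$ equals $\rho^d$, where $d$ is the Hamming distance. Regard $u$ as
an element of $Y_n$ and $v$ as an element of $Y_n^*$. As $\e\to0$, the pairing
$\lb R_Bu,v\rb$ tends to $\rho^{|B|}$, and so $\lb U(\tau)u,v\rb$ tends to
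$(\cos\tau+i\rho\sin\tau)^n$. Consequently,
\begin{equation}\label{eq:test}
c(\tau)\ge\log|\cos\tau+i\rho\sin\tau|,\qquad\tau\in\R.
\end{equation}
Since $c$ is even, \eqref{eq:test} also holds with $\bar\rho$ in place of $\rho$.
We may therefore assume that $\phi>0$.

If $\delta>1/10$, the first assertion is trivial. Otherwise take
$t=\phi/\sin\phi$, so that $\Re(i\rho)=e^{-\phi\cot\phi}\sin\phi$. By
\eqref{eq:elem}, \eqref{eq:test} and Lemma \ref{lem:slope},
\[
\frac\phi e\le\Re(i\rho)\le\liminf_{\tau\downarrow0}\frac{c(\tau)}\tau\le6\delta .
\]
The first assertion follows, as $6e<17$.

For the second, put $\theta=\frac\pi2-\phi$ and take $t=\pi/(2\sin\phi)$. Then
$i\rho=\exp(-\frac\pi2\tan\theta)$. Maximizing over $\tau$ in \eqref{eq:test} and
using \eqref{eq:crude}, we find that
\[
e^{-\pi\tan\theta}\le4^\delta-1\le4^{2\delta-1}.
\]
The last inequality is $2x-1\le x^2$ with $x=4^{\delta-1/2}$. Writing
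$\eta=\frac12-\delta\in(0,\frac12]$ and using the convexity of the tangent, we get
\[
\tan\theta\ge\frac{2\log4}\pi\,\eta\ge0.88\,\eta
\ge2\eta\tan\tfrac25\ge\tan\bigl(\tfrac45\eta\bigr).\qedhere
\]
\end{proof}

We can now prove our first main result.

\begin{theorem}\label{thm:main}
For every nonzero Banach space $X$ and all $1<s<\infty$,
\[
\delta_s(X)\le\tfrac\pi2-\Theta_s(X)\le17\,\delta_s(X)
\qquad\hbox{and}\qquad
\Theta_s(X)\ge\tfrac45\bigl(\tfrac12-\delta_s(X)\bigr).
\]
In particular, $\Theta_2(X)=\pi/2$ if and only if $p_X=q_X=2$.
\end{theorem}

\begin{proof}
Since $\phi_r\ge2|1/r-1/2|$, the first inequality follows from \eqref{eq:vN}. The
other two are trivial if $\delta_s(X)\ge1/2$. If $\delta_s(X)<1/2$, we use Theorem
\ref{thm:criterion} and apply Proposition \ref{prop:kernel-bound} to
$Y=L^s(\Omega;X)$. It remains to let $p\uparrow\min\{p_X,s\}$ and
$q\downarrow\max\{q_X,s\}$.
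\end{proof}

\begin{remark}\label{rem:walsh}
The two lower bounds for the angle also hold for every weakly continuous
convolution semigroup $(\nu_t)$ of symmetric probability measures on a compact
metrizable abelian group. This includes the Walsh semigroup on
$\{-1,1\}^{\mathbb N}$. To see this, choose $\lambda_k,f_k,g_k$ as in the proof of
Proposition \ref{prop:to-kernel}. Let $\xi_0,\dots,\xi_n$ be independent, with
$\xi_0$ uniform and the others of law $\nu_{t/|\lambda_k|}$. For $x,y\in\{0,1\}^n$
put
\[
u(x)=f_k\Bigl(\xi_0+\sum_jx_j\xi_j\Bigr),\qquad
v(y)=g_k\Bigl(\xi_0+\sum_jy_j\xi_j\Bigr).
\]
By symmetry and \eqref{eq:eigen}, $\lb u(x),v(y)\rb\to\rho^{d(x,y)}$. Nothing else
was used in Proposition \ref{prop:kernel-bound}.
\end{remark}

\section{The angle for Banach lattices}\label{sec:lattices}

For lattices the estimate \eqref{eq:vN} is exact. The proof is a Hessian
computation of the kind used in \cite{CD} and, for mixed Lebesgue norms, in
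\cite{He,Ne}.

\begin{theorem}\label{thm:lattice}
If $X$ is a Banach lattice, then
$\Theta_s(X)=\min\{\theta_s,\theta_{p_X},\theta_{q_X}\}$.
\end{theorem}

\begin{proof}
By \eqref{eq:vN} we may assume that $p_X>1$, and hence that $q_X<\infty$. Let
$1<r<\min\{s,s',p_X,q_X'\}$. The lattice $Y=L^s(\Omega;X)$ is $r$-convex and
$r'$-concave, and after renorming both constants are equal to one
\cite[Sections 1.d and 1.f]{LT}. Theorem \ref{thm:criterion} gives
$\Theta_s(X)\ge\Theta_2(Y)$. It therefore suffices to show that the classical
operators $P(z)$ are contractive in $L^2(\gamma_n;Y)$ for $|\arg z|\le\theta_r$.
Since $Y$ is order continuous, any finitely many vectors can be approximated by
linear combinations of finitely many disjoint positive ones. So we may assume
that $Y=\C^m$, with a lattice norm.

The function $\Psi_0(a)=\|(e^{a_1},\dots,e^{a_m})\|^2$ on $\R^m$ is nondecreasing
in each variable. It is convex in the variables $e^{ra_j}$ and concave in the
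variables $e^{r'a_j}$. These properties are invariant under translations in $a$.
Hence they are shared by the function $\Psi$ obtained by mollifying $\Psi_0$ at
scale $\e$ and adding $\e\sum_je^{2a_j}$. In terms of the Hessian $M$ of $\Psi$
and the positive matrix $\Delta=\diag(\partial_j\Psi)$, they say that
\[
r\Delta\le M\le r'\Delta .
\]

For $x\in\C^m$ put $m_j=|x_j|^2+\e$ and
$\Phi(x)=\Psi(\frac12\log m_1,\dots,\frac12\log m_m)$. With
$\alpha_j(h)=\Re(\bar x_jh_j)/m_j$, the real Hessian of $\Phi$ at $x$ is
\[
B(h,k)=(M-2\Delta)(\alpha(h),\alpha(k))+\sum_j\partial_j\Psi\,\frac{\Re(\bar h_jk_j)}{m_j}.
\]
Put $\alpha=\alpha(h)$ and $\beta=\alpha(ih)$. Then
$\alpha_j^2+\beta_j^2\le|h_j|^2/m_j$, and therefore
\[
B(h,h)\ge(M-\Delta)(\alpha,\alpha)+\Delta(\beta,\beta),\qquad
B(h,ih)=(M-2\Delta)(\alpha,\beta).
\]
Diagonalize $M$ with respect to $\Delta$. Each eigenvalue $t$ lies in $[r,r']$,
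and for real $a,b$ we have
\[
|t-2|\,|ab|\le\frac{|t-2|}{2\sqrt{t-1}}\bigl((t-1)a^2+b^2\bigr)
\le\cot\theta_r\,\bigl((t-1)a^2+b^2\bigr).
\]
It follows that $|B(h,ih)|\le\cot\theta_r\,B(h,h)$. Hence $B(h,e^{i\psi}h)\ge0$
for $|\psi|\le\theta_r$.

Let $f$ be a $\C^m$-valued polynomial, and put $f_t=P(te^{i\psi})f$. The
derivatives of $\Phi$ grow at most polynomially, so Gaussian integration by parts
gives
\[
\frac d{dt}\int\Phi(f_t)\,d\gamma_n
=-\sum_{l=1}^n\int B(\partial_lf_t,e^{i\psi}\partial_lf_t)\,d\gamma_n\le0,
\]
where $B$ is evaluated at $f_t$. We integrate in $t$ and let $\e\to0$ to obtain
$\|f_t\|\le\|f\|$ in $L^2(\gamma_n;Y)$.
\end{proof}

\section{Spaces with prescribed type, cotype and angle}\label{sec:examples}

We now show that Theorem \ref{thm:lattice} does not extend beyond lattices.
Interpolating a Lebesgue space against a Fourier transformed copy of another one
is a device we recall from the theory of Fourier type, cf.\ \cite{Bo}. We use a
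square root of the Fourier transform, combined with a real second quantization.

Let $\mathscr V$ be the product of the complex Wiener chaoses over $\Omega$. For
$1<r<\infty$, the map $f\mapsto(J_kf)_k$ embeds $L^r(\Omega)$ continuously in
$\mathscr V$. For every $\kappa\in\C\setminus\{0\}$, multiplication of the $k$-th
component by $\kappa^k$ defines an automorphism $\Gamma(\kappa)$ of $\mathscr V$.
Put $\kappa_2=1$ and
\[
\kappa_r=(r-1)^{-1/4}\exp\bigl(\tfrac{i\pi}4\operatorname{sgn}(r-2)\bigr),\qquad r\ne2 .
\]
Then $\kappa_r\kappa_{r'}=1$. Define
\[
Z_r=\{f\in\mathscr V:\ \Gamma(\kappa_r)f\in L^r(\Omega)\},\qquad
\|f\|_{Z_r}=\|\Gamma(\kappa_r)f\|_r.
\]
The space $Z_r$ is isometric to $L^r(\Omega)$. Only its position inside
$\mathscr V$ is different.

For $h$ in the complexification of $\ell^2$, let $e_h=\exp(W(h)-\frac12h\cdot h)$,
where the dot is bilinear. Then $\Gamma(\kappa)e_h=e_{\kappa h}$,
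$\E(e_he_g)=e^{h\cdot g}$, and
\begin{equation}\label{eq:norm}
\log\|e_h\|_r=\tfrac{r-1}2|\Re h|^2+\tfrac12|\Im h|^2.
\end{equation}
The function $\zeta\mapsto e_{\zeta h}$ is entire with values in each $L^r(\Omega)$,
and its Taylor coefficients are the $J_ke_h$. Consequently the series
\[
\ell_h(f)=\sum_{k\ge0}\E\bigl(J_kf\,J_ke_h\bigr)
\]
converges for $f\in Z_r$, and its sum is $\E(\Gamma(\kappa_r)f\cdot e_{\kappa_{r'}h})$.
So the same formula defines a bounded functional on every $Z_r$, of norm
$\|e_h\|_{Z_{r'}}$. For real $x,y\in\ell^2$ and $\Re\lambda>0$ put
\[
u_\lambda(x)=e^{-\lambda|x|^2}e_{\sqrt{2\lambda}\,x},\qquad
v_\lambda(y)=e^{-\lambda|y|^2}\ell_{\sqrt{2\lambda}\,y}.
\]
Then
\begin{equation}\label{eq:pairing}
\lb u_\lambda(x),v_\lambda(y)\rb=e^{-\lambda|x-y|^2}.
\end{equation}

Let $0\le\phi<\pi/2$. We call a Banach space $Z$, continuously embedded in
$\mathscr V$, \emph{$\phi$-admissible} if the following conditions hold for each $x$:
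\begin{enumerate}
\item the functions $\lambda\mapsto u_\lambda(x)\in Z$ and
$\lambda\mapsto v_\lambda(x)\in Z^*$ are analytic for $\Re\lambda>0$, with norms at
most $Ce^{C|\lambda|}$ for some $C=C(x)$;
\item both norms are at most $1$ when $\arg\lambda=\phi$;
\item $\omega_2(Z)\le\phi$.
\end{enumerate}
By \eqref{eq:pairing}, $K_\phi$ factors through such a space. Theorem
\ref{thm:criterion} then shows that $\omega_2(Z)=\phi$.

\begin{lemma}\label{lem:Zr}
For $1<r<\infty$, the space $Z_r$ is $\phi_r$-admissible.
\end{lemma}

\begin{proof}
Write $\lambda=|\lambda|e^{i\phi}$. By \eqref{eq:norm} with
$h=\kappa_r\sqrt{2\lambda}\,x$,
\[
\log\|u_\lambda(x)\|_{Z_r}
=|\lambda|\,|x|^2\Bigl(\frac{r-|r-2|\sin\phi}{2\sqrt{r-1}}-\cos\phi\Bigr).
\]
The right hand side does not change when $r$ is replaced by $r'$, so it also
equals $\log\|v_\lambda(x)\|_{Z_r^*}$. This gives (1). For $\phi=\phi_r$ we have
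$\sin\phi=|r-2|/r$ and $\cos\phi=2\sqrt{r-1}/r$, and the bracket vanishes. This
gives (2). Condition (3) follows from Theorem \ref{thm:lattice}, or from \cite{Ne}.
\end{proof}

\begin{lemma}\label{lem:interp}
Let $X_j$ be $\psi_j$-admissible for $j=0,1$, and let $0<\vartheta<1$. Then the
complex interpolation space $X_\vartheta=[X_0,X_1]_\vartheta$ is
$\psi$-admissible, where $\psi=(1-\vartheta)\psi_0+\vartheta\psi_1$.
\end{lemma}

\begin{proof}
Condition (1) follows from the continuous inclusions
$X_0\cap X_1\subseteq X_\vartheta\subseteq X_0+X_1$.

To prove (2), fix $t>0$ and put
\[
\lambda(w)=t\exp\bigl(i(1-w)\psi_0+iw\psi_1\bigr),\qquad0\le\Re w\le1.
\]
Then $\arg\lambda(w)=\psi_j$ on the line $\Re w=j$, and
$\lambda(\vartheta)=te^{i\psi}$. The function $w\mapsto u_{\lambda(w)}(x)$ is
analytic with values in $X_0\cap X_1$. On the line $\Re w=j$ its norm in $X_j$ is
at most $1$. By (1) it grows at most like $\exp(Cte^{\pi|\Im w|/2})$, so by the
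Phragm\'en-Lindel\"of theorem it is bounded in $X_0+X_1$ on the strip. Multiplying
by $e^{\e(w-\vartheta)^2}$ and letting $\e\to0$, we conclude that
$\|u_{\lambda(\vartheta)}(x)\|_{X_\vartheta}\le1$.

Next, let $F$ belong to Calder\'on's class of analytic functions for the couple
$(X_0,X_1)$, with norm at most $1$. The scalar function
$w\mapsto\lb F(w),v_{\lambda(w)}(x)\rb$ obeys the same growth estimate and is
bounded by $1$ on the boundary of the strip. Hence it is bounded by $1$ at
$w=\vartheta$. This means that $\|v_{\lambda(\vartheta)}(x)\|_{X_\vartheta^*}\le1$.

Finally, we have
$[L^2(\gamma_n;X_0),L^2(\gamma_n;X_1)]_\vartheta=L^2(\gamma_n;X_\vartheta)$. Apply
Stein interpolation to $w\mapsto P(t\exp(i(1-w)\sigma_0+iw\sigma_1))$, where
$|\sigma_j|<\frac\pi2-\psi_j$. This gives bounds, uniform in $n$, on every sector
of angle less than $\frac\pi2-\psi$, and (3) follows.
\end{proof}

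\begin{theorem}\label{thm:examples}
Let $1<p\le2\le q<\infty$ and $\delta=1/p-1/q$. Suppose that
\[
\max\{\phi_p,\phi_q\}\le\omega<\min\{\pi\delta,\pi/2\}.
\]
Then there is a UMD space $X$ of type $p$ and cotype $q$ such that
\[
p_X=p,\qquad q_X=q,\qquad\Theta_2(X)=\tfrac\pi2-\omega .
\]
\end{theorem}

For $p<q$ the range of $\omega$ is a nondegenerate interval, because
$\phi_r<\pi|1/r-1/2|$ for $r\in(1,\infty)\setminus\{2\}$.

\begin{proof}
The hypothesis forces $\delta>0$ and $\omega>0$. For $1<r<2$ put $\sigma=1/r-1/2$.
As $r\downarrow1$ we have $\phi_r\to\pi/2$ and $\sigma/\phi_r\to1/\pi$. We can
therefore fix $r$ such that
\[
\vartheta:=\omega/\phi_r<1\qquad\hbox{and}\qquad\vartheta\sigma\le\delta .
\]
Let $\eta=(1/2-1/q)/\delta\in[0,1]$, and define
\[
Y=[Z_r,Z_{r'}]_\eta,\qquad Z=[Z_2,Y]_\vartheta .
\]
Here $Y=Z_r$ if $\eta=0$, and $Y=Z_{r'}$ if $\eta=1$. Since $\phi_{r'}=\phi_r$, the
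two lemmas show that $Y$ is $\phi_r$-admissible and that $Z$ is
$\omega$-admissible. Thus $\omega_2(Z)=\omega$.

The UMD property passes to complex interpolation spaces. For $K$-convex spaces,
and in particular for UMD spaces, the reciprocals of the type and cotype exponents
interpolate linearly \cite{HNVW}. The space $Z_r$ has type $r$ and cotype $2$,
while $Z_{r'}$ has type $2$ and cotype $r'$. Hence $Z$ is a UMD space of type
$p_0$ and cotype $q_0$, where
\[
\frac1{p_0}-\frac12=(1-\eta)\vartheta\sigma\le\frac1p-\frac12,\qquad
\frac12-\frac1{q_0}=\eta\vartheta\sigma\le\frac12-\frac1q .
\]
So $Z$ has type $p$ and cotype $q$. The space $X=Z\oplus\ell^p\oplus\ell^q$ has the
required indices, and by Theorem \ref{thm:lattice},
$\omega_2(X)=\max\{\omega,\phi_p,\phi_q\}=\omega$.
\end{proof}

Let $\Theta(p,q)$ be the infimum of $\Theta_2(X)$ over all Banach spaces of type
$p$ and cotype $q$. Theorems \ref{thm:main} and \ref{thm:examples} give the
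following dichotomy.

\begin{corollary}\label{cor:threshold}
Let $1<p\le2\le q<\infty$ and $\delta=1/p-1/q$.
\begin{enumerate}
\item If $\delta\ge1/2$, then $\Theta(p,q)=0$.
\item If $\delta<1/2$, then
\[
\tfrac45\bigl(\tfrac12-\delta\bigr)\le\Theta(p,q)\le\pi\bigl(\tfrac12-\delta\bigr)
\qquad\hbox{and}\qquad
\pi\delta\le\tfrac\pi2-\Theta(p,q)\le17\delta .
\]
\end{enumerate}
\end{corollary}

\begin{example}
Every Banach lattice with indices $(2,4)$ or $(\frac43,4)$ has angle $\pi/3$. Among
UMD spaces with indices $(2,4)$, all angles in $(\pi/4,\pi/3]$ occur. Among those
with indices $(\frac43,4)$, all angles in $(0,\pi/3]$ occur.
\end{example}

\begin{example}
Fix $0<\vartheta<1$. The space $[Z_2,Z_r]_\vartheta$ is an interpolation space
between a Hilbert space and a copy of $L^r$, and its angle is
$\frac\pi2-\vartheta\phi_r$. As $r\to\infty$ this tends to $(1-\vartheta)\pi/2$.
Hence Stein's angle is optimal, already among UMD spaces of type $2$.
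\end{example}

\begin{remark}
Corollary \ref{cor:threshold} also holds for the Walsh semigroup. The lower bounds
for the angle are contained in Remark \ref{rem:walsh}. For the upper bounds,
restrict $u_\lambda$ and $v_\lambda$ to $\{0,1\}^n$ and put $\rho=e^{-\lambda}$. Pairing
them through the Walsh semigroup at time $z$ gives
$(1-\frac12(1-\rho)(1-e^{-z}))^n$, and we conclude as in Proposition
\ref{prop:from-kernel}.
\end{remark}

\begin{remark}
We have not determined the exact value of $\Theta(p,q)$ for $0<\delta<1/2$. The
constants $17$ and $4/5$ have not been optimized, and we do not know whether the
upper bound $\pi(\frac12-\delta)$ is the true value.
\end{remark}

\section{Nonsymmetric Ornstein-Uhlenbeck semigroups}\label{sec:nonsym}

By Theorem \ref{thm:criterion}, our lower bounds apply to every selfadjoint
Ornstein-Uhlenbeck semigroup. Without symmetry, $\PP$ may fail to be analytic even
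for scalar functions. We finish by showing that for $K$-convex $X$ there is no
further obstruction.

\begin{theorem}[$\Hmuinfty$]\label{thm:nonsym}
Suppose that $\PP$ is analytic in $L^2(E,\mu_\infty)$, with angle
$\theta=\Theta_2(\PP,\C)>0$. If $X$ is $K$-convex, then $\PP\otimes I_X$ is a bounded
analytic semigroup in $L^s(E,\mu_\infty;X)$, and
\[
\sin\Theta_s(\PP,X)\ge\tfrac1{20}\,\Theta_s(X)\sin\theta .
\]
\end{theorem}

\begin{proof}
By \cite[Theorem 8.1]{GN}, the semigroup $T$ in \eqref{eq:gamma} has an analytic
extension with $P(z)=\Gamma(T(z))$. It is contractive on $\Sigma_\theta$, since
$\|T(z)\|^k\le\|P(z)\|$ for all $k$. By Pisier's theorem we can choose
$0<\psi<\Theta_s(X)$. Put $w=\exp(-e^{i\psi}\psi/\sin\psi)$. Then $|w|\le1$, and
$M:=\|\Gamma(wI)\|_{s,X}$ is finite. By \eqref{eq:elem}, $|\Im w|\ge\psi/e$.

Fix $t>0$ and expand
\[
F(\zeta):=T(t+\zeta t\sin\theta)=R+\sum_{k\ge1}R_k\zeta^k,\qquad|\zeta|<1.
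\]
The coefficients are real operators on $H_\infty$. We recall the classical
Schwarz-Pick estimate for them. Multiplication by $F$ is a contraction on the
vector-valued Hardy space $H^2$. We test it on $x+\zeta^kR^*y$ against
$Rx+\zeta^ky$, where $x,y\in H_\infty$, and obtain
\[
[R_kx,y]\le\tfrac12\bigl(\|x\|^2-\|Rx\|^2+\|y\|^2-\|R^*y\|^2\bigr)
\le\|Dx\|^2+\|D_*y\|^2 .
\]
Here $[\cdot,\cdot]$ is the inner product of $H_\infty$, $D=(I-|R|)^{1/2}$ and
$D_*=(I-|R^*|)^{1/2}$. By homogeneity, $|[R_kx,y]|\le2\|Dx\|\,\|D_*y\|$. Hence
$R_k=D_*C_kD$ for a real operator $C_k$ of norm at most $2$. It follows that
\[
F(\zeta)=R+D_*(C'+iC'')D,
\]
where $C'$ and $C''$ are real and have norm at most $a=2|\zeta|/(1-|\zeta|)$.

Write $C'+iC''=B_1+wB_2$, with the real operators $B_2=C''/\Im w$ and
$B_1=C'-(\Re w)B_2$. Both have norm at most $\sqrt2\,a/|\Im w|$. If
$|\zeta|\le\psi/20$, then $a\le0.11\,\psi$, and so
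\[
\|B_1\|,\ \|B_2\|\le0.11\sqrt2\,e<\tfrac12 .
\]
Let $R=U|R|=|R^*|^{1/2}U|R|^{1/2}$ be the polar decomposition. The maps
\[
Vx=\Bigl(|R|^{1/2}x,\ \frac{Dx}{\sqrt2},\ \frac{Dx}{\sqrt2}\Bigr),\qquad
V_*y=\Bigl(|R^*|^{1/2}y,\ \frac{D_*y}{\sqrt2},\ \frac{D_*y}{\sqrt2}\Bigr)
\]
are real isometries from $H_\infty$ into $H_\infty^3$, and
\[
F(\zeta)=V_*^*\,\diag(U,2B_1,2B_2)\,\diag(I,I,wI)\,V.
\]
All factors except $\diag(I,I,wI)$ are real contractions. By the facts recalled in
Section \ref{sec:prelim}, $\|\Gamma(F(\zeta))\|_{s,X}\le M$.

We have shown that $\|P(z)\|_{s,X}\le M$ on the union of the discs
$|z-t|<\frac1{20}t\psi\sin\theta$, $t>0$. This union is the sector of angle
$\arcsin(\frac1{20}\psi\sin\theta)$. All $L^s$-norms are equivalent on a fixed
chaos, so $z\mapsto P(z)f$ is analytic in $L^s(E,\mu_\infty;X)$ for
$f\in\mathscr P\otimes X$. The uniform bound extends this to all $f$. The proof is
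completed by letting $\psi\uparrow\Theta_s(X)$.
\end{proof}

The product on the right hand side has the correct order of magnitude. Indeed, for
$X=\C$ the formula of \cite{CFMP,MN} can be written as
$\sin\Theta_s(\PP,\C)=\sin\theta_s\sin\theta$.

\end{document}
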